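\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=4pt,itemsep=3pt,parsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\const}{\mathrm{const}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Flip-Breakability via Hulls: A Short Proof of the Dichotomy\\ for Monadically Dependent Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

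\begin{document}
\maketitle

\begin{abstract}
A graph class is monadically dependent if first-order logic cannot encode all graphs in its colored members. Dreier, M\"ahlmann, and Toru\'nczyk characterized these classes in two ways: by flip-breakability, and by forbidden induced subgraphs. We give a short proof of both characterizations, including the quadratic-time algorithm for flip-breakability. It relies only on Ramsey's theorem and Gaifman's locality theorem.

On the structure side, we replace the insulators of the original proof by a monotone operator on vertex sets, called a \emph{hull}, which is specified by a bounded number of vertices.

On the non-structure side, a short induction turns any failure to find a suitable hull into a single kind of obstruction. The forbidden subgraphs are read off from a shortest such obstruction.
\end{abstract}

\section{Introduction}

A main aim of algorithmic model theory is to understand on which graph classes first-order properties can be decided efficiently. For hereditary classes the answer is now known. Unless $\mathrm{FPT}=\mathrm{AW}[*]$, first-order model checking is fixed-parameter tractable precisely on the monadically dependent ones~\cite{DMT24,DMPT26,DMT26}.

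\paragraph{Monadic Dependence.}
A class $\CC$ is \emph{monadically independent} if there is a first-order formula $\phi(x,y)$, using finitely many vertex colors, such that every finite graph arises as follows: color some $G\in\CC$, join distinct vertices $u,v$ exactly when $\phi(u,v)\lor\phi(v,u)$ holds, and pass to an induced subgraph. If there is no such formula, $\CC$ is \emph{monadically dependent}. The notion goes back to Baldwin and Shelah~\cite{BS85}. Its first combinatorial descriptions are due to Dreier, M\"ahlmann, and Toru\'nczyk~\cite{DMT24}.

\subsection*{Contribution}

We give a simpler proof of the two main theorems of~\cite{DMT24}, which we now state.

\subsubsection*{Flip-Breakability}

Given a partition of the vertices of a graph, a \emph{flip} complements the adjacency between some chosen pairs of parts, where a part may be paired with itself. The result is a \emph{$k$-flip} of the graph if there are at most $k$ parts.

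\begin{definition}[Flip-Breakability]
A class $\CC$ is \emph{flip-breakable} if each $r\in\N$ admits $k_r\in\N$ and $N_r\colon\N\to\N$ with the following property. Whenever $m\in\N$, $G\in\CC$, and $W$ is a set of at least $N_r(m)$ vertices of $G$, some $k_r$-flip $H$ of $G$ satisfies $\dist_H(A,B)>r$ for two sets $A,B\subseteq W$ of size at least $m$.
\end{definition}

\begin{theorem}[{\cite[Thm.~1.3]{DMT24}}]\label{thm:fb}
The monadically dependent graph classes are exactly the flip-breakable ones.
\end{theorem}

As in~\cite{DMT24}, the sets $A,B$ and the flip $H$ can be found in quadratic time (Theorem~\ref{thm:alg}).

\subsubsection*{Forbidden Induced Subgraphs}

For $r\ge1$, a \emph{mixed $r$-crossing} of order $n$ has $r+2$ disjoint \emph{layers}
\[
L_0=\{a_i:i\in[n]\},\qquad L_t=\{\pi_{i,j,t}:i,j\in[n]\}\ \text{ for } t\in[r],\qquad L_{r+1}=\{b_j:j\in[n]\}.
\]
The $a_i$ and $b_j$ are its \emph{roots}. Its edges are those of the paths $\pi_{i,j,1},\dots,\pi_{i,j,r}$ and those of its two ends. The \emph{left end} is of one of three kinds.
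\begin{itemize}
\item \emph{Star:} $a_i$ is adjacent to $\pi_{i',j,1}$ if and only if $i=i'$.
\item \emph{Clique:} as for a star, and in addition $\{\pi_{i,j,1}:j\in[n]\}$ is a clique for each $i$.
\item \emph{Half-graph:} $a_i$ is adjacent to $\pi_{i',j,1}$ if and only if $i\le i'$.
\end{itemize}
The \emph{right end} joins $L_{r+1}$ to $L_r$ in one of the same three ways, with the roles of $i$ and $j$ exchanged. If both ends have the same kind, we obtain the \emph{star}, \emph{clique}, or \emph{half-graph $r$-crossing}. A \emph{flipped} crossing results from a flip with respect to the partition into layers. The \emph{comparability grid} of order $n$ is the graph on $[n]^2$ in which distinct pairs are adjacent when they are comparable coordinatewise.

An \emph{$r$-pattern} is a flipped star, clique, or half-graph $r$-crossing, or a comparability grid. A class $\CC$ is \emph{pattern-free} if for every $r\ge1$ there is $n$ such that no graph in $\CC$ has an $r$-pattern of order $n$ as an induced subgraph.

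\begin{theorem}[{\cite[Thm.~1.6]{DMT24}}]\label{thm:patterns}
The monadically dependent graph classes are exactly the pattern-free ones.
\end{theorem}

\subsubsection*{Relation to Other Work}

The only earlier proof of this dichotomy that we know of is the original one~\cite[Secs.~5--13]{DMT24}; see also~\cite{Mah24}. Later work builds on it. The characterizations by flip-separability~\cite{Bon25} and $2$-flip-packability~\cite{Ele26} depend on Theorem~\ref{thm:fb}. The lower bounds that complement the recent results on merge-width~\cite{DMPT26} and model checking~\cite{DMT26} depend on Theorem~\ref{thm:patterns}.

We keep several ideas of~\cite{DMT24}. One is to increase the radius step by step while comparing vertices to a bounded set of \emph{samples}, a method that originates in the work on flip-flatness~\cite{DMST23}. Our bridges are a variant of their transformers. The two ways in which bridges arise correspond to their bi- and mono-prepatterns, and Lemma~\ref{lem:descent} corresponds to their descent through the rows of an insulator. Section~\ref{sec:crossings} condenses their analysis of minimal transformers; the lexicographic embedding and the folding used there are theirs. The two easy implications involving logic (Propositions~\ref{prop:fb-dep} and~\ref{prop:indep}) also follow their arguments. Everything we use from~\cite{DMT24} is proved here. Finally, Lemma~\ref{lem:pierce} is a Ramsey-type relative of the packing and piercing theorem of Ding, Seymour, and Winkler~\cite{DSW94}.

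What is new is the use of hulls. The original proof maintains an \emph{insulator}: a grid of disjoint vertex sets, together with a coloring and two relations on the colors. Insulators come in an orderless and an ordered variant, each with its own axioms and extension lemma. A hull is defined on all vertex sets at once and has no axioms to maintain. This removes the following parts of the argument:
\begin{itemize}
\item insulators, subinsulators, and both extension lemmas~\cite[Secs.~5, 7, 10]{DMT24};
\item the analysis of alternation points and sampling margins, and the use of the theorem of Ding, Oporowski, Oxley, and Vertigan~\cite[Sec.~9]{DMT24};
\item prepatterns and the case analysis that turns them into transformers~\cite[Secs.~6, 11.2]{DMT24}.
\end{itemize}

\section{Technical Overview}

\paragraph{Hulls.}
Fix a small set $S$ of sample vertices. For a vertex set $X$, let $\Gamma_S(X)$ consist of $X$ and all vertices whose neighborhood in $X$ is not that of a sample. A bounded flip can then remove all edges from $X$ to the outside of $\Gamma_S(X)$. A \emph{hull} $\Phi$ is a composition of $r$ such operators, and $\Phi(A)$ contains the $r$-neighborhood of $A$ in a bounded flip. We order $W$ and look for a hull and a large subset of $W$ on which $\Phi(A)\cap\Phi(B)=\varnothing$ whenever $A$ precedes $B$.

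For example, if $S$ consists of one isolated vertex, then $\Gamma_S(X)$ is the closed neighborhood of $X$. Next, consider a half-graph with one side $W$ in its natural order. Let $S$ consist of a vertex adjacent to all of $W$ and a vertex adjacent to none of $W$. Then $\Gamma_S$ adds to $A\subseteq W$ the vertices with both a neighbor and a non-neighbor in $A$, and no vertex has this property for two sets of which one precedes the other. One definition thus covers both the orderless and the ordered case.

\paragraph{Constructing Hulls or Bridges.}
Our obstruction is a \emph{bridge}: a short chain of square arrays of vertices that leads from an array depending only on the row to one depending only on the column. Suppose there are no large bridges and $\Phi$ works for radius $r$. We try $\Gamma_S\circ\Phi$ for radius $r+1$, starting with $S=\varnothing$. If this fails, then on a large subset of $W$ a single vertex lies in the hulls of all sets of a certain size (Lemma~\ref{lem:pierce}). We add that vertex to $S$ and try again. The number of attempts is bounded (Lemma~\ref{lem:samples}).

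\paragraph{Cleaning Up Bridges.}
After an application of Ramsey's theorem, the adjacency between two arrays is described by a $3\times3$ table. In a shortest bridge, few tables are possible, and they yield the patterns. Altogether we prove the cycle
\[
\text{bridge-free}\ \overset{\ref{prop:structure}}{\Longrightarrow}\ \text{flip-breakable}\ \overset{\ref{prop:fb-dep}}{\Longrightarrow}\ \text{mon.\ dependent}\ \overset{\ref{prop:indep}}{\Longrightarrow}\ \text{pattern-free}\ \overset{\ref{prop:bridge-free}}{\Longrightarrow}\ \text{bridge-free}.
\]

\section{Conclusions and Future Work}

Both theorems are obtained in their original form, for arbitrary graph classes. We do not treat the two auxiliary conditions through which the original proof passes, prepattern-freeness and the insulation property, and we do not revisit the applications in~\cite{DMT24}.

Our functions $N_r$ come from iterating Ramsey's theorem. They can afterwards be improved to $4m^2$ by the argument of Bonnet et al.~\cite{Bon25}. It would be interesting to obtain polynomial bounds directly from hulls, and to find an analogue of hulls for relations of higher arity.

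\section{Preliminaries}

\paragraph{Graphs.}
Graphs are simple and undirected, and may be infinite unless they are the input of an algorithm. We set $E(u,v)=1$ if $u$ and $v$ are adjacent and $E(u,v)=0$ otherwise, including when $u=v$. Vertices $u,v$ \emph{agree on} a set $X$ if $N(u)\cap X=N(v)\cap X$. Otherwise $X$ \emph{distinguishes} them.

\paragraph{Ordered Sets and Grids.}
An \emph{ordered set} is a finite linearly ordered set. For non-empty subsets $A,B$, we write $A<B$ if every element of $A$ precedes every element of $B$. A \emph{$c$-subset} is a subset of size $c$.

A \emph{grid} of order $n$ is a product $I\times J$ of two $n$-element sets of integers. Its \emph{cell} $(i,j)$ lies in \emph{row} $i$ and \emph{column} $j$. A \emph{subgrid} is a grid contained in it. The \emph{order type} of a pair of cells $((i,j),(i',j'))$ is the pair $(\sigma,\tau)\in\{-,0,+\}^2$ of signs of $i'-i$ and $j'-j$.

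\paragraph{Asymptotic Notation.}
We borrow two notations from~\cite{DMT24}. By $\const(\bar p)$ we mean a number determined by the parameters $\bar p$. By $U_{\bar p}(n)$ we mean a non-decreasing unbounded function $\N\to\N$ determined by $\bar p$, which may change from one occurrence to the next. Such functions are closed under composition. They may vanish for small $n$, so in proving a lower bound $U_{\bar p}(n)$ we may assume that $n$ exceeds any given $\const(\bar p)$.

\paragraph{Ramsey Theory.}
We use Ramsey's theorem and its product version; see~\cite{GRS90}.

\begin{fact}\label{fact:ramsey}
If the $d$-subsets of an $n$-element set are colored with $\kappa$ colors, then there is a subset of size $U_{d,\kappa}(n)$ all of whose $d$-subsets have the same color.
\end{fact}

\begin{fact}\label{fact:grid}
If the ordered pairs of cells of a grid of order $n$ are colored with $\kappa$ colors, then on some subgrid of order $U_\kappa(n)$ the color of a pair depends only on its order type. In particular, a coloring of single cells is constant on such a subgrid.
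\end{fact}

\paragraph{Logic.}
We use the following standard form of Gaifman's locality theorem~\cite{Gai82}.

\begin{fact}\label{fact:gaifman}
For all $q,\kappa$ there are $d=\const(q)$ and $t=\const(q,\kappa)$ with the following property. For every $\kappa$-colored graph $H$ and formula $\psi(x,y)$ of quantifier rank at most $q$, there is a map $\lambda\colon V(H)\to[t]$ such that, for $u,v$ at distance greater than $d$, the truth of $\psi(u,v)$ depends only on $(\lambda(u),\lambda(v))$.
\end{fact}

\part{Structure}

In this part we define bridges and prove
\[
\text{bridge-free}\quad\Rightarrow\quad\text{flip-breakable}\quad\Rightarrow\quad\text{monadically dependent}.
\]

\section{Hulls and Bridges}

\begin{definition}[Hulls]
For vertex sets $S,X$ of a graph $G$, let
\[
\Gamma_S(X):=X\cup\{v\in V(G): X\text{ distinguishes $v$ from every }s\in S\}.
\]
In particular, $\Gamma_\varnothing(X)=V(G)$. For $r\ge0$ and $k\ge1$, an \emph{$(r,k)$-hull} is an operator $\Phi=\Gamma_{S_r}\circ\dots\circ\Gamma_{S_1}$ with $|S_1|,\dots,|S_r|\le k$. For $r=0$ this is the identity. We say that $\Phi$ \emph{separates} an ordered set $W\subseteq V(G)$ if $\Phi(A)\cap\Phi(B)=\varnothing$ for all subsets $A<B$ of $W$.
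\end{definition}

\begin{observation}\label{obs:hull}
Every $(r,k)$-hull $\Phi$ is monotone and satisfies $X\subseteq\Phi(X)$. If $k^r\le c\le|X|$, then $\Phi(X)$ is the union of the sets $\Phi(A)$ over the $c$-subsets $A$ of $X$.
\end{observation}

\begin{proof}
The first sentence holds for each $\Gamma_S$, and so for $\Phi$. If $|S|\le k$, membership of $v$ in $\Gamma_S(X)$ is witnessed by at most $k$ elements of $X$: either $v$ itself, or one distinguishing vertex for each $s\in S$. By induction, membership in $\Phi(X)$ is witnessed by at most $k^r$ elements of $X$.
\end{proof}

\begin{definition}[Bridges]
An \emph{array} in $G$ is a function, not necessarily injective, from a grid to $V(G)$. It is a \emph{row array} if it is constant on each row, and a \emph{column array} if it is constant on each column. Two arrays $x,y$ on the same grid are \emph{linked} if, in every subgrid of order $2$, the value $E(x(p),y(q))$ is not the same for all pairs of cells $p,q$.

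A \emph{chain} of length $\ell$ is a sequence $x_0,\dots,x_\ell$ of arrays on a common grid in which consecutive arrays are linked. Its \emph{order} is that of the grid. A \emph{bridge} is a chain of positive length from a row array to a column array. A class is \emph{bridge-free} if, for every $\ell$, the bridges of length at most $\ell$ in its graphs have bounded order.
\end{definition}

Chains and bridges remain so when restricted to a subgrid. The next lemma is our only tool for building chains from hulls. Its hypothesis is chosen so that it passes from each operator in a hull to the previous one.

\begin{lemma}[Descent]\label{lem:descent}
Let $\Phi$ be an $(r,k)$-hull, let $x$ be an array on a grid $I\times J$ of order $n$, and let $A_i$, for $i\in I$, be vertex sets of size $c$. Suppose that every cell $(i,j)$ satisfies
\begin{equation}\label{eq:last}
x(i,j)\in\Phi(A_i)\qquad\text{and}\qquad x(i,j)\notin\Phi(A_{i'})\quad\text{for all }i'>i.
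\end{equation}
Then on some subgrid of order $U_{r,k,c}(n)$ there is a chain of length at most $r$ from a row array to $x$.
\end{lemma}

\begin{proof}
We use induction on $r$ and pass to subgrids by Fact~\ref{fact:grid}, which preserves~\eqref{eq:last}. If $r=0$, number the elements of each $A_i$ from $1$ to $c$, and color the cell $(i,j)$ by the number of $x(i,j)$ in $A_i$. On a monochromatic subgrid, $x$ is itself a row array.

Now let $\Phi=\Gamma_S\circ\Psi$ for an $(r-1,k)$-hull $\Psi$, and put $X_i:=\Psi(A_i)$. On a subgrid, $x(i,j)\in X_i$ holds for all cells or for none. In the first case $x$ satisfies~\eqref{eq:last} for $\Psi$, and induction applies. So assume the second case.

For $i<i'$ we have $x(i,j)\notin\Gamma_S(X_{i'})$, so $x(i,j)$ agrees on $X_{i'}$ with some $s\in S$. Color the pair $((i,j),(i',j))$ by such an $s$. After passing to a subgrid, one vertex $s$ works for all $i<i'$ and all $j$. Since $x(i,j)\in\Gamma_S(X_i)\setminus X_i$, there is a vertex $y(i,j)\in X_i$ adjacent to exactly one of $x(i,j)$ and $s$. It lies in no $X_{i'}$ with $i'>i$, because $x(i,j)$ and $s$ agree on those sets. Hence the array $y$ satisfies~\eqref{eq:last} for $\Psi$.

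Pass to a subgrid on which $E(s,y(i,j))$ is constant. For all $i<i'$ and all $j$, we get
\[
E\bigl(x(i,j),y(i,j)\bigr)\ \ne\ E\bigl(s,y(i,j)\bigr)\ =\ E\bigl(s,y(i',j)\bigr)\ =\ E\bigl(x(i,j),y(i',j)\bigr).
\]
So $x$ and $y$ are linked. Apply the induction hypothesis to $y$, and append $x$ to the resulting chain.
\end{proof}

\section{Separating Hulls}

This section proves the following statement.

\begin{proposition}\label{prop:separate}
Let $\CC$ be bridge-free and $r\ge0$. There is $k=\const(\CC,r)$ such that for every $G\in\CC$, every ordered set $W\subseteq V(G)$ has a subset of size $U_{\CC,r}(|W|)$ that is separated by an $(r,k)$-hull.
\end{proposition}

\subsection{Finding a New Sample}

\begin{lemma}\label{lem:pierce}
Let $\CC$ be bridge-free, let $\Phi$ be an $(r,k)$-hull in $G\in\CC$, and let $c:=k^r$. Every ordered set $W\subseteq V(G)$ has a subset $W'$ of size $U_{\CC,r,k}(|W|)$ such that
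\begin{enumerate}[label=(\alph*)]
\item $\Phi$ separates $W'$, or
\item some vertex lies in $\Phi(A)$ for every $c$-subset $A$ of $W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
View each $2c$-subset of $W$ as a pair $A<B$ of $c$-subsets. By Fact~\ref{fact:ramsey} we may assume that $\Phi(A)\cap\Phi(B)$ is empty for all such pairs or for none.

In the first case, obtain $W'$ by removing the first $c$ and the last $c$ elements of $W$. Given subsets $A<B$ of $W'$, add the first $c$ elements to $A$ and the last $c$ to $B$. The enlarged sets have disjoint hulls by Observation~\ref{obs:hull}, and so do $A$ and $B$. This gives~(a).

In the second case, choose $v(A,B)\in\Phi(A)\cap\Phi(B)$ for each pair. By Fact~\ref{fact:ramsey} for $3c$-subsets, we may assume that each of the statements
\[
v(B,C)\in\Phi(A),\qquad v(A,C)\in\Phi(B),\qquad v(A,B)\in\Phi(C)
\]
holds for all triples $A<B<C$ of $c$-subsets or for none. If the middle one holds, fix $A$ and $C$ as the first and the last $c$ elements of $W$. Then $v(A,C)$ witnesses~(b) for the remaining elements. If the first or the third holds, fix instead the last or the first $2c$ elements, respectively.

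Suppose that all three fail. Take $c$-subsets $A_1<\dots<A_n<B_1<\dots<B_n$ with $n=\lfloor|W|/2c\rfloor$, and let $x(i,j):=v(A_i,B_j)$. This vertex lies in the hulls of $A_i$ and $B_j$, and in the hull of no other of the $2n$ sets. In particular, $x$ is injective. Apply Lemma~\ref{lem:descent} to $x$ and the sets $A_i$. On the resulting subgrid apply it again to $x$ and the sets $B_j$, with rows and columns exchanged. We obtain a chain from a row array through $x$ to a column array, of length at most $2r$ and order $U_{r,k}(n)$. Once this order is at least $2$, the length is positive, because $x$ is not a row array. For large $W$, this contradicts bridge-freeness.
\end{proof}

\subsection{Bounding the Number of Samples}

In the next lemma it is essential that $K$ does not depend on $d$.

\begin{lemma}\label{lem:samples}
Let $\CC$ be bridge-free, $r\ge0$, and $k\ge1$. There is $K=\const(\CC,r,k)\ge k$ such that the following holds for every $d$. Let $\Phi$ be an $(r,k)$-hull in $G\in\CC$ that separates $W$, and let $S$ be a set of $K$ vertices such that
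\begin{equation}\label{eq:diverse}
\text{for every $d$-subset $D$ of $W$, the set $\Phi(D)$ distinguishes any two vertices of $S$.}
\end{equation}
Then $|W|\le\const(\CC,r,k,d)$.
\end{lemma}

\begin{proof}
Let $c:=k^r$. Choose $t\ge k$ such that the order $U_{r,k,c}(t)$ given by Lemma~\ref{lem:descent} exceeds the order of every bridge of length at most $r+1$ in $\CC$. Put $K:=2^t$.

For $A\subseteq W$ let $\TT(A):=\{N(u)\cap S:u\in\Phi(A)\}$. If $W$ is large enough, Fact~\ref{fact:ramsey} yields $W'\subseteq W$ of size $\max(ct,d)$ such that $\TT(A)$ is the same family $\TT$ for all $c$-subsets $A$ of $W'$. Observation~\ref{obs:hull} gives $\TT(W')=\TT$. So by~\eqref{eq:diverse}, for any two vertices of $S$, some member of $\TT$ contains exactly one of them.

Let $P_0:=S$. For $j=1,\dots,t$, choose $T_j\in\TT$ that splits $P_{j-1}$ into two non-empty parts. Let $P_j$ be a largest part, and pick $s_j$ from the other. This is possible because $|P_{j-1}|\ge2^{t-j+1}\ge 2$. For $j<j'$, the set $T_j$ contains exactly one of $s_j$ and $s_{j'}$.

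Take $c$-subsets $A_1<\dots<A_t$ of $W'$. For $i,j\in[t]$, choose $x(i,j)\in\Phi(A_i)$ with $N(x(i,j))\cap S=T_j$. Then $E(x(i,j),s_j)\ne E(x(i,j),s_{j'})$ for $j<j'$, so $x$ is linked to the column array $(i,j)\mapsto s_j$. The sets $\Phi(A_i)$ are pairwise disjoint, so Lemma~\ref{lem:descent} applies to $x$. Appending the column array to its chain gives a bridge of length at most $r+1$, contrary to the choice of $t$.
\end{proof}

\subsection{Extending Hulls}

\begin{proof}[Proof of Proposition~\ref{prop:separate}]
For $r=0$, the identity separates $W$. For the step from $r$ to $r+1$, we may assume that $W$ is large and is separated by an $(r,k)$-hull $\Phi$, where $k=\const(\CC,r)$. Take $K$ from Lemma~\ref{lem:samples}, and let $d:=K^{r+1}$. Starting with $S=\varnothing$, we enlarge $S$ and shrink $W$ in rounds, maintaining~\eqref{eq:diverse}.

While $|S|<K$, apply Lemma~\ref{lem:pierce} to $W$ and the $(r+1,K)$-hull $\Gamma_S\circ\Phi$. In outcome~(a) we are done. In outcome~(b), some vertex $v$ lies in $\Gamma_S(\Phi(D))$ for all $d$-subsets $D$ of $W'$. The first and second halves of $W'$ have disjoint images under $\Phi$. Replace $W$ by a half whose image avoids $v$. For every $d$-subset $D$ of the new $W$, we now have
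\[
v\in\Gamma_S(\Phi(D))\setminus\Phi(D),
\]
so $\Phi(D)$ distinguishes $v$ from every vertex of $S$. As $|W|\ge d$, this also shows that $v\notin S$. Add $v$ to $S$; this preserves~\eqref{eq:diverse}.

There are at most $K$ rounds, so $W$ retains $U_{\CC,r}(n)$ of its initial $n$ elements throughout. For large $n$, Lemma~\ref{lem:samples} shows that $|S|=K$ is never reached. Hence some round has outcome~(a).
\end{proof}

\section{Flip-Breakability}

\subsection{Bridge-Freeness Implies Flip-Breakability}

\begin{proposition}\label{prop:structure}
Bridge-free classes are flip-breakable.
\end{proposition}

\begin{proof}
Let $\CC$ be bridge-free, fix $r$, and take $k$ from Proposition~\ref{prop:separate}. Let $G\in\CC$ and $W\subseteq V(G)$. We may assume that $W$ is finite, and we order it arbitrarily. If $|W|$ is large in terms of $\CC,r,m$, then an $(r,k)$-hull $\Phi=\Gamma_{S_r}\circ\dots\circ\Gamma_{S_1}$ separates a $2m$-subset of $W$. Let $A<B$ be its halves. Then $B$ is disjoint from $\Phi(A)$.

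Put $X_0:=A$, $X_t:=\Gamma_{S_t}(X_{t-1})$ for $t\in[r]$, and $X_{r+1}:=V(G)$. The \emph{level} of a vertex is the least $t$ for which it lies in $X_t$. A vertex $v$ of level $t+1\ge2$ lies outside $\Gamma_{S_t}(X_{t-1})$, so we can fix $s(v)\in S_t$ that agrees with $v$ on $X_{t-1}$. Partition the vertices $v$ by their level, by $s(v)$ where defined, and by their neighborhood in $S_1\cup\dots\cup S_r$. There are at most $k_r:=(r+2)k2^{rk}$ parts.

If the level of $v$ exceeds that of $u$ by at least $2$, then $E(u,v)=E(u,s(v))$, and this value depends only on the parts of $u$ and $v$. Thus two parts whose levels differ by at least $2$ have all or none of the edges between them. Let $H$ be the $k_r$-flip that removes these edges. In $H$, every edge changes the level by at most one. Since $A$ has level $0$ and $B$ has level $r+1$, we get $\dist_H(A,B)>r$.
\end{proof}

\subsection{Flip-Breakability Implies Monadic Dependence}

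\begin{proposition}\label{prop:fb-dep}
Flip-breakable classes are monadically dependent.
\end{proposition}

\begin{proof}
Suppose that $\CC$ is flip-breakable and that $\phi(x,y)$ witnesses its monadic independence. We may assume that $\phi$ is symmetric. Let it have quantifier rank $q$ and use $\kappa$ colors. From Fact~\ref{fact:gaifman}, take $d$ for rank $q$, and then $t$ for rank $q$ and $\kappa k_{2d}$ colors.

Since $\phi$ produces all finite bipartite graphs, some colored $G\in\CC$ has a set $W$ of size $N_{2d}(t+1)$ each of whose subsets has the form $\{w\in W:G\models\phi(v,w)\}$ for a vertex $v$. Take $A,B\subseteq W$ of size $t+1$ and a $k_{2d}$-flip $H$ with $\dist_H(A,B)>2d$. Color each vertex of $H$ by its color in $G$ and its part in the flip. The edges of $G$ are then definable in $H$ without quantifiers, so $\phi$ translates into a formula $\psi$ of rank $q$ over $H$. Let $\lambda$ be given by Fact~\ref{fact:gaifman}.

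Choose distinct $a,a'\in A$ with $\lambda(a)=\lambda(a')$ and distinct $b,b'\in B$ with $\lambda(b)=\lambda(b')$. Some vertex $v$ satisfies $\psi(v,a)$ and $\psi(v,b)$, but neither $\psi(v,a')$ nor $\psi(v,b')$. In $H$, this vertex must be within distance $d$ of both $\{a,a'\}$ and $\{b,b'\}$. This contradicts $\dist_H(A,B)>2d$.
\end{proof}

\part{Non-Structure}

It remains to prove
\[
\text{large bridges}\quad\Rightarrow\quad\text{large patterns}\quad\Rightarrow\quad\text{monadically independent}.
\]

\section{From Bridges to Patterns}\label{sec:crossings}

\begin{proposition}\label{prop:bridge-free}
Pattern-free classes are bridge-free.
\end{proposition}

We first extract a mixed crossing from a bridge, and then make its two ends equal.

\subsection{Regular Families}

A family of arrays on a common grid of order at least $3$ is \emph{regular} if for any two members $x,y$, possibly equal, both $E(x(p),y(q))$ and the truth of $x(p)=y(q)$ depend only on the order type of $(p,q)$. We call $E(x(p),y(q))$, as a function on $\{-,0,+\}^2$, the \emph{table} of $(x,y)$. Every grid of order $2$ realizes all nine order types. So $x$ and $y$ are linked exactly when their table is not constant.

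\begin{lemma}\label{lem:regular}
Let $x,y$ be members of a regular family, possibly equal.
\begin{enumerate}[label=(\alph*)]
\item Suppose $x(i,j)=y(i',j')$. If $i\ne i'$, then $y$ is a column array. If $j\ne j'$, then $y$ is a row array.
\item If $x\ne y$, then their images are disjoint.
\item If $x$ is constant, or if $x$ is a row array and $y$ a column array, then $x$ and $y$ are not linked.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the grid be $[n]^2$. (a) If $i<i'$, regularity gives $y(2,j')=x(1,j)=y(3,j')$. If $i>i'$, it gives $y(1,j')=x(3,j)=y(2,j')$. So $y$ repeats a value within a column, and by regularity it is constant on every column. The second claim is symmetric.

(b) If $x(p)=y(q)$, then $y(q)=y(p)$ by~(a). So $x(p)=y(p)$, and regularity gives $x=y$.

(c) In both cases, every pair $(x(p),y(q))$ equals $(x(p'),y(p'))$ for a single cell $p'$. So all entries of the table equal the entry at $(0,0)$.
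\end{proof}

\subsection{Shortest Bridges}

\begin{lemma}\label{lem:mixed}
Suppose $G$ contains a bridge of length at most $\ell$ and order $n$. Then $G$ contains as an induced subgraph a comparability grid or a flipped mixed $h$-crossing of order $U_\ell(n)$, where $1\le h<\ell$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:grid} we may assume that the arrays of the bridge form a regular family on $\{0,\dots,M+1\}^2$, where $M=m^2$ and $m=U_\ell(n)\ge2$. Each of these arrays $x$ has four \emph{borders}: the arrays on $[M]^2$ that map $(i,j)$ to
\[
x(i,0),\qquad x(i,M+1),\qquad x(0,j),\qquad x(M+1,j).
\]
The first two are row arrays and the last two are column arrays. Let $\FF$ consist of all borders and of the restrictions of the original arrays to $[M]^2$. This family is regular, since $0$ and $M+1$ each compare in the same way with all elements of $[M]$.

\paragraph{The Layers.}
Let $a,y_1,\dots,y_h,b$ be a shortest bridge with arrays from $\FF$, so $h<\ell$. By Lemma~\ref{lem:regular}(c), none of its arrays is constant, and $h\ge1$. By minimality, no $y_t$ is a row or column array, the arrays are pairwise distinct, and non-consecutive ones are not linked. By Lemma~\ref{lem:regular}(a) and~(b), each $y_t$ is injective, $a$ takes distinct values $a_1,\dots,a_M$ on the rows, $b$ takes distinct values $b_1,\dots,b_M$ on the columns, and the $h+2$ images are disjoint. These images are our layers, with $\pi_{i,j,t}:=y_t(i,j)$.

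No $y_t$ is a border, so we may identify $y_t$ with an original array, whose borders lie in $\FF$. For $s\le t$, let $T_{st}$ be the table of $(y_s,y_t)$. The adjacency between the two row borders of $y_s$ and the array $y_t$ is given by $T_{st}(\cdot,+)$ and $T_{st}(\cdot,-)$. If $t>1$, then by minimality no row array in $\FF$ is linked to $y_t$. Likewise, if $s<h$, then $y_s$ is not linked to the column borders of $y_t$. Hence
\begin{align}
&\text{if $t>1$, then each of $T_{st}(\cdot,+)$ and $T_{st}(\cdot,-)$ is constant;}\label{eq:rows}\\
&\text{if $s<h$, then each of $T_{st}(+,\cdot)$ and $T_{st}(-,\cdot)$ is constant.}\label{eq:cols}
\end{align}
Consider the four \emph{corners} $T_{st}(\pm,\pm)$. If $s<t$, then both statements apply and the corners are equal. If $s=t$, then $T_{tt}(\sigma,\tau)=T_{tt}(-\sigma,-\tau)$, so either statement alone makes the corners equal. Unequal corners are therefore possible only if $h=1$.

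\paragraph{Case 1: $h=1$ and the corners of $T_{11}$ are not all equal.}
Then $T_{11}(+,+)\ne T_{11}(+,-)$. Reversing the column order if necessary, assume $T_{11}(+,+)=1$ and $T_{11}(+,-)=0$. Assign to $(u,v)\in[m]^2$ the vertex
\[
y_1\bigl((u-1)m+v,\ (v-1)m+u\bigr).
\]
For distinct pairs that are comparable coordinatewise, the two indices change strictly in the same direction. For incomparable pairs, they change strictly in opposite directions. So these vertices induce the comparability grid of order $m$.

\paragraph{Case 2: the corners of each $T_{st}$ have a common value $e_{st}$.}
By~\eqref{eq:rows}, $T_{st}(0,\pm)=e_{st}$ unless $s=t=1$. By~\eqref{eq:cols}, $T_{st}(\pm,0)=e_{st}$ unless $s=t=h$. Flip between the layers of $y_s$ and $y_t$ whenever $e_{st}=1$. For $s<t$, the only edges that can remain between them are $y_s(p)y_t(p)$. These are present exactly when $y_s$ and $y_t$ are linked, that is, when $t=s+1$. This gives the paths of a crossing. Inside the layers no edges remain, with two possible exceptions: all rows of $y_1$ may be cliques, and all columns of $y_h$ may be cliques.

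If the rows of $y_1$ are now cliques, replace $a$ by the border $(i,j)\mapsto y_1(i,0)$. Its table with $y_1$ is $(\sigma,\tau)\mapsto T_{11}(\sigma,+)$, which differs from $e_{11}$ exactly when $\sigma=0$. So we still have a shortest bridge, and everything shown above remains valid. Treat $b$ in the same way if the columns of $y_h$ are cliques.

By regularity, the layer of $a$ is a clique or an independent set. It has all or none of the edges to each other layer except that of $y_1$, as the corresponding arrays are not linked. Remove all these edges by flips. The adjacency of $a_i$ and $y_1(i',j)$ is a non-constant function of the sign of $i'-i$. Flip these two layers, if necessary, so that it is $1$ when $i=i'$. Adjacency then means $i=i'$, or $i\le i'$, or $i\ge i'$. If the rows of $y_1$ are cliques, it means $i=i'$ by our choice of $a$. Reversing the row order turns the third option into the second and affects nothing else. So the left end is a star, a clique, or a half-graph. The same argument applies to $b$, and the layers induce a flipped mixed $h$-crossing of order $M$ in $G$.
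\end{proof}

\subsection{Crossings}

\begin{lemma}\label{lem:fold}
For $m\ge2$, every flipped mixed $h$-crossing of order $m^2$ contains an induced $r$-pattern of order $m$, for some $1\le r\le2h+1$.
\end{lemma}

\begin{proof}
If the two ends have the same kind, restrict both indices to $[m]$. Otherwise, by symmetry, the right end is a star or a clique. We work in the unflipped graph. Each new layer will lie inside an old layer, so the given flip restricts to a flip of the new layers.

Take $a_1,\dots,a_m$ as left roots and $a_{m+1},\dots,a_{2m}$ as right roots. For $u,v\in[m]$, let $j:=(u-1)m+v$, and join $a_u$ to $a_{m+v}$ through the path
\[
\pi_{u,j,1},\ \dots,\ \pi_{u,j,h},\ b_j,\ \pi_{m+v,j,h},\ \dots,\ \pi_{m+v,j,1},
\]
omitting $b_j$ if the old right end is a clique. These paths are induced, and they all have $r$ vertices, where $r\in\{2h,2h+1\}$. Different paths use different values of $j$. So the only edges between them are those of the cliques around the new roots, which occur when the old left end is a clique. Both new ends have the kind of the old left end. Further edges occur only if this kind is half-graph. In that case the left roots are adjacent to the last vertices of all paths, which is a flip between two new layers.
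\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bridge-free}]
Suppose $\CC$ contains bridges of length at most $\ell$ and unbounded order. By Lemmas~\ref{lem:mixed} and~\ref{lem:fold}, it contains induced $r$-patterns of unbounded order with $r<2\ell$, and hence for one fixed $r$. An $r$-pattern contains induced $r$-patterns of all smaller orders, so $\CC$ is not pattern-free.
\end{proof}

\section{From Patterns to Independence}

\begin{proposition}\label{prop:indep}
Monadically dependent classes are pattern-free.
\end{proposition}

\begin{proof}
Suppose $\CC$ contains induced $r$-patterns of every order. There are finitely many kinds of $r$-patterns and finitely many ways to flip $r+2$ layers. So one kind, with one flip, occurs for every order.

First suppose that it is a crossing. Mark its layers by colors. A fixed quantifier-free formula then undoes the flip, so we may refer to the edges of the unflipped crossing. Let $\rho(x,z)$ say that, among the neighbors of $z$ in $L_0$, the vertex $x$ has an inclusion-minimal neighborhood in $L_1$. For each of the three kinds, $\rho(x,\pi_{i,j,1})$ holds exactly for $x=a_i$. By following the path through $L_1,\dots,L_r$ and doing the same at the right end, we obtain a formula $\gamma(y,z)$ such that $\gamma(y,\pi_{i,j,1})$ holds exactly for $y=b_j$.

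These formulas use only edges between consecutive layers. Their version for $r=1$ therefore also works in the comparability grid on $\{0,\dots,n\}^2$. Indeed, with $a_i:=(i,0)$, $b_j:=(0,j)$, and $\pi_{i,j,1}:=(i,j)$ for $i,j\in[n]$, those edges are the same as in the half-graph $1$-crossing.

Given a graph $F$ on $[n]$, color $\pi_{i,j,1}$ red if $ij\in E(F)$, and blue if $i=j$. The formula
\[
\phi(x,x'):=\exists y,z,z'\ \bigl(\mathrm{red}(z)\land\mathrm{blue}(z')\land\rho(x,z)\land\gamma(y,z)\land\gamma(y,z')\land\rho(x',z')\bigr)
\]
holds for $(a_i,a_j)$ exactly when $ij\in E(F)$. As $\phi$ does not depend on $F$, the class $\CC$ is monadically independent.
\end{proof}

\section{Wrapping Up}

Theorems~\ref{thm:fb} and~\ref{thm:patterns} are both contained in the next statement.

\begin{theorem}\label{thm:circle}
For every graph class $\CC$, the following conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
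\item $\CC$ is monadically dependent;
\item $\CC$ is pattern-free;
\item $\CC$ is bridge-free;
\item $\CC$ is flip-breakable.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(i) are Propositions~\ref{prop:indep}, \ref{prop:bridge-free}, \ref{prop:structure}, and~\ref{prop:fb-dep}, in this order.
\end{proof}

We finish with the algorithmic version. As in~\cite{DMT24}, the input is an adjacency matrix and the model is the word RAM.

\begin{theorem}[{\cite[Thm.~13.2]{DMT24}}]\label{thm:alg}
Fix a monadically dependent class $\CC$ and $r\in\N$. Given an $n$-vertex graph $G\in\CC$ and $W\subseteq V(G)$, one can compute in time $O_{\CC,r}(n^2)$ sets $A,B\subseteq W$ of size $U_{\CC,r}(|W|)$ and a $\const(\CC,r)$-flip $H$ of $G$ with $\dist_H(A,B)>r$.
\end{theorem}

\begin{proof}
The class is bridge-free by Theorem~\ref{thm:circle}, and we may assume that $W$ is large. All hidden constants depend only on $\CC$ and $r$. For non-empty $X$ and bounded $S$, the set $\Gamma_S(X)$ can be computed in time $O(n|X|)$. So a hull $\Phi(X)$ can be computed in time $O(n|\Phi(X)|)$. Given a separating hull, the flip in Proposition~\ref{prop:structure} takes time $O(n^2)$. It remains to implement the inductive step of Proposition~\ref{prop:separate}, in which a known hull $\Phi$ separates $W$.

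We first shrink $W$. Let $w:=\lfloor\frac12\log_2|W|\rfloor$, and take $2^w$ disjoint intervals of size $w$ in $W$. Their hulls are disjoint. Hence they can all be computed in total time $O(n^2)$, and one of them has at most $n/2^w$ vertices. Replace $W$ by the corresponding interval.

In each round, we can now compute $\Gamma_S(\Phi(A))$ for all non-empty $A\subseteq W$ in total time $O(n^2)$. We then find, by exhaustive search, a largest $W'$ satisfying outcome~(a) or~(b) of Lemma~\ref{lem:pierce}, with a witnessing vertex in case~(b). There are at most $4^w\le n$ triples $(W',A,B)$ with $A,B$ disjoint subsets of $W'\subseteq W$, and the search spends time $O(n)$ on each. Since the number of rounds is bounded, the total time is $O(n^2)$.
\end{proof}

\end{document}
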